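\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\eps}{\epsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\DeclareMathOperator*{\osc}{osc}

\title{Sharp hydrodynamic limit and edge fluctuations\\
in a particle system with topological interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider independent random walks on $[0,\eps^{-1}]\cap\mathbb Z$ with births at the origin
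and deaths at the rightmost occupied site, both at rate $j\eps$. Carinci, De Masi, Giardin\`a and
Presutti proved that this system has a hydrodynamic limit. We show that the convergence holds at the
optimal rate $\sqrt\eps$, uniformly on bounded time intervals, and that the correction converges to
the solution of a stochastic heat equation with a Dirichlet condition on the free boundary.

The rightmost particle fluctuates on a larger scale. At any positive time at which the free boundary
is away from the wall, its rescaled position is asymptotically Gaussian with variance
$\eps\log\eps^{-1}/(\pi j)$, and it is logarithmically correlated in time. An anomaly of this form
was predicted by Siboni, Sasorov and Meerson for the related model of Brownian bees.
\end{abstract}

\section{Introduction and model definition}

This paper is about the particle system introduced by Carinci, De Masi, Giardin\`a and Presutti in
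\cite{CDGP1}. Let $j>0$ and let $\eps^{-1}$ be a positive integer. A configuration $\xi$ assigns a
number of particles $\xi(x)$ to each $x\in[0,\eps^{-1}]\cap\mathbb Z$, and $R_\xi$ is its rightmost
occupied site (set $R_\xi=0$ if $\xi\equiv0$). The process $(\xi_t)$ has generator
\begin{align*}
\mathcal Gf(\xi)={}&\frac12\sum_{|x-y|=1}\xi(x)\big[f(\xi-\one_x+\one_y)-f(\xi)\big]
+j\eps\big[f(\xi+\one_0)-f(\xi)\big]\\
&+j\eps\,\one_{\xi\not\equiv0}\big[f(\xi-\one_{R_\xi})-f(\xi)\big],
\end{align*}
where $x,y$ range over $[0,\eps^{-1}]\cap\mathbb Z$. The main theorem of \cite{CDGP1} is a law of
large numbers. At each fixed macroscopic time the mass to the right of a point converges in
probability to a deterministic limit, which is characterized by upper and lower barriers. No rate is
given, and nothing is claimed about the limit of $R_\xi$. We take up the following questions.

\begin{itemize}
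\item {\em The rate.} Later work on this model and its Brownian versions treats longer time scales
\cite{CDGP2} and the limit free boundary problem \cite{CDGP3,Atar}. For branching particles with
selection the hydrodynamic limit is obtained in \cite{DFPS,BBP,BBNP}. The paper \cite{BBNP} gives an
error $N^{-c}$ for $N$ particles, with some $c>0$, and improved non-asymptotic bounds are in
\cite{BF}. We find the exact order of the error in the present model.

\item {\em The fluctuations of the mass.} The closest rigorous result known to us is due to Blore,
Flynn and Hambly \cite{BFH}. They prove sub-Gaussian bounds and functional central limit theorems
for a particle approximation of the supercooled Stefan problem. Their particles are absorbed by a
barrier which advances with the number of absorptions, and so fluctuates on the usual scale
$N^{-1/2}$. See also \cite{DT} for the Atlas model in equilibrium. We know of no earlier central
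limit theorem around a free boundary hydrodynamic limit in which the extreme particle is removed at
a given rate.

\item {\em The fluctuations of the edge.} For Brownian bees the position of the extreme particle
obeys a law of large numbers \cite{BBNP}. Siboni, Sasorov and Meerson \cite{SSM} predicted that its
variance is $(2/\pi)N^{-1}\log N$, with logarithmic correlations in time. They used a linearized
Langevin equation with a cutoff inserted by hand, and checked the result by simulation. We prove the
corresponding Gaussian limit law for the model of \cite{CDGP1}, out of equilibrium and with the
exact constant.
\end{itemize}

\section{Main results}

Fix $\rho_{\rm init}\in L^\infty([0,1],\mathbb R_+)$ with mass $m_0=\int_0^1\rho_{\rm init}>0$.
The microscopic interface and edge, in macroscopic units, are
\[
U(r,t)=\eps\sum_{x\ge\eps^{-1}r}\xi_{\eps^{-2}t}(x),\qquad R^\eps_t=\eps R_{\xi_{\eps^{-2}t}}.
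\]
We write $\HH=\partial_t-\frac12\partial_r^2$.

\begin{definition}[The macroscopic interface]
$V$ is the continuous non negative function on $[0,1]\times[0,\infty)$, with $V_t$ and $V_{rr}$
locally in $L^p$ in the interior for all $p<\infty$, which solves the obstacle problem
\begin{equation}\label{obst}
\HH V=-j\one_{V>0},\qquad V(0,t)=m_0,\quad V(1,t)=0,\quad V(r,0)=\int_r^1\rho_{\rm init}.
\end{equation}
We set $V=0$ for $r>1$, and
\[
\rho=-V_r,\qquad R_t=\inf\{r:V(r,t)=0\},\qquad \mathcal T=\{t>0:R_t<1\}.
\]
\end{definition}

Existence and uniqueness are classical \cite{Fr} and are recalled in Section \ref{shydro}, where
we also check that $\rho$ is bounded and non negative. The description of such limits by an obstacle
problem for the integrated density appears in \cite{BBP,BBNP}. The initial configuration is
deterministic, and its distance from the initial profile is
\[
\kappa_\eps=\sup_{r\in[0,1]}|U(r,0)-V(r,0)|.
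\]

\subsection*{\em Hydrodynamic limit.}

\begin{theorem}[Optimal rate]\label{T1}
For every $T>0$ there is $C=C(T,j,\rho_{\rm init})$ such that for all small $\eps$, all initial
configurations and all $1\le u\le\eps^{-1}$,
\[
P\Big[\sup_{t\le T}\sup_{r\in[0,1]}|U(r,t)-V(r,t)|>C\big(\kappa_\eps+\sqrt{\eps u}\,\big)\Big]
\le Ce^{-u}.
\]
\end{theorem}

The block averages assumption on the initial data in \cite{CDGP1} gives
$\kappa_\eps\le C\eps^{1/20}$, by summing over blocks. Hence $\rho$ is the limit density of
\cite{CDGP1}, and Theorem \ref{T1} sharpens the convergence proved there. The order $\sqrt\eps$
cannot be lowered, since the total mass $U(0,t)$ fluctuates on that scale.

\subsection*{\em Fluctuations of the interface.}

Let $\dot{\mathsf W}$ be a space-time white noise and $\mathsf B^\pm$ standard Brownian motions, all
independent. Let $\mathsf S$ be the continuous mild solution of
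$\HH\mathsf S=\sqrt\rho\,\dot{\mathsf W}$ on $[0,1]$ with zero initial and boundary values. Put
$\mathsf Z(r,t)=\mathsf S(r,t)-\sqrt j\,\mathsf B^-_t$.

\begin{theorem}[Central limit theorem]\label{T2}
Let $Y_\eps=\eps^{-1/2}(U-V)$. Suppose that $Y_\eps(\cdot,0)$ converges uniformly to a continuous
function $Y_0$ which vanishes on $[R_0,1]$. Then, for every $T$, $Y_\eps$ converges in law for the
uniform norm on $[0,1]\times[0,T]$. The limit is the unique continuous $Y$ such that
\begin{equation}\label{Yeq}
\begin{aligned}
&\HH(Y-\mathsf Z)=0\ \text{ for }0<r<R_t,&& Y=0\ \text{ for }r\ge R_t,\\
&Y(r,0)=Y_0(r),&& Y(0,t)=Y_0(0)+\sqrt j\,(\mathsf B^+_t-\mathsf B^-_t).
\end{aligned}
\end{equation}
\end{theorem}

Thus $\HH Y=\sqrt\rho\,\dot{\mathsf W}-\sqrt j\,\dot{\mathsf B}^-$ in the moving domain. By the
maximum principle $Y$ is unique and depends linearly and continuously on
$(Y_0,\mathsf Z,\mathsf B^\pm)$, so it is Gaussian. The theorem includes the times at which the free
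boundary touches or leaves the wall $r=1$.

\subsection*{\em Fluctuations of the edge.}

\begin{theorem}[The rightmost particle]\label{T3}
Suppose that $\kappa_\eps=O(\sqrt\eps)$. Then for every $t\in\mathcal T$
\[
\mathcal R^\eps_t:=\sqrt{\frac{\pi j}{\eps\log\eps^{-1}}}\;\big(R^\eps_t-R_t\big)
\]
converges in law to a standard Gaussian. More generally, let $t^\eps_1,\dots,t^\eps_n$ converge to
points of $\mathcal T$, and suppose that the limits
\[
\gamma_{ik}=\lim_{\eps\to0}\frac{\log(|t^\eps_i-t^\eps_k|+\eps)}{\log\eps}
\]
exist. Then $(\mathcal R^\eps_{t^\eps_1},\dots,\mathcal R^\eps_{t^\eps_n})$ converges in law to a
centered Gaussian vector with covariance $(\gamma_{ik})$.
\end{theorem}

So the fluctuations at distinct macroscopic times become independent, while at time distance
$\eps^\gamma$, $0<\gamma\le1$, their correlation is $\gamma$. For $0<R<1$ the profile $j(R-r)_+^2$
is a stationary solution of \eqref{obst}, and by comparison $\mathcal T=(0,\infty)$ whenever
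$V(\cdot,0)$ lies below such a profile. Theorem \ref{T3} makes no claim at times when $R_t=1$.

The normalization of \cite{SSM} corresponds to $\eps=1/N$ and $j=1/2$. Our variance then equals
their $(2/\pi)N^{-1}\log N$. We do not treat the Brownian bees themselves.

\subsection*{\em Strategy of proof.}

The interface $U$ solves exactly a lattice obstacle problem with additive noise. Subtracting the
solution $Z$ of the linear noisy equation gives a pathwise comparison principle. This device comes
from the work of Nualart and Pardoux on reflected equations \cite{NP}. To estimate $Z$ we let the
removed particles keep walking, as in the two-color couplings of \cite{DFPS,BBNP}. Then $Z$ is built
from empirical processes of independent walks, and Theorems \ref{T1} and \ref{T2} follow.

Theorem \ref{T3} needs finer information. Near the edge $V$ is quadratic, so an error $\sqrt\eps$ in
height locates the edge only within $\eps^{1/4}$. But in a box of size $d$ at the edge the noise is
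only of order $d\sqrt\eps$. We show that an error $\eta$ in height in such a box can be traded for a
horizontal shift of order $\eta/d$ in the box of half the size. The barrier for this is adapted from
Caffarelli's paraboloid argument \cite{Caf}, and the iteration is in the spirit of improvement of
flatness \cite{DS}. It reaches boxes which contain only a power of $\log\log\eps^{-1}$ particles.
Finally we identify the total shift with a martingale, by testing against a solution of the backward
heat equation. Test functions of this kind were used for deterministic fronts in \cite{BBD}.

\subsection*{\em Sections content.}

Section \ref{sreal} constructs and estimates the noise, and Section \ref{scomp} contains the
comparison principle. Theorem \ref{T1} is proved in Section \ref{shydro}. Section \ref{sreg} gives
the regularity of the free boundary which is needed later. Theorem \ref{T2} is proved in Section
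\ref{sclt}, and Theorem \ref{T3} in Sections \ref{sloc} and \ref{sedge}.

\section{Realization of the process}\label{sreal}

From now on space and time are macroscopic and times are bounded. We write
\[
h=\sqrt\eps,\qquad L=\log\eps^{-1},\qquad \ell=\log L .
\]
Constants $C$ do not depend on $\eps$, which is always small, and ``w.h.p.'' means with probability
tending to one. The {\em sites} are $0,\eps,\dots,1+\eps$, and all but the first and last are
{\em inner}. Let $\nabla_\eps$ and $\Delta_\eps$ be the first and second difference quotients, and
\[
\HH_\eps=\partial_t-\tfrac12\Delta_\eps,\qquad (f,g)_\eps=\eps\sum_r f(r)g(r).
\]
A {\em box} is a set $Q(r,t,d)=[r-d,r+d]\times[t-d^2,t]$, and a {\em cell} of size $\lambda$ is a
set $[r,r+\lambda]\times[t,t+\lambda^2]$. The parabolic boundary $\partial_pQ$ of a rectangle on
the lattice consists of its two extreme sites and its initial time.

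We use the following standard facts. For the reflected walk $X$ of one particle, and
$\eps^2\le t\le C$,
\begin{equation}\label{kernel}
P_{r'}[X(t)=r]\le \frac{C\eps}{\sqrt t}\,e^{-|r-r'|/\sqrt t},\qquad
P_{r'}\Big[\sup_{s\le t}|X(s)-r'|\ge v\Big]\le Ce^{-v/\sqrt t}.
\end{equation}
If $\HH_\eps G=0$ in $Q=Q(r,t,d)$ and $d\ge10\eps$, then
\begin{equation}\label{interior}
d|\nabla_\eps G|+d^2|\Delta_\eps G|\le C\sup_Q|G|\quad\text{in }Q(r,t,d/2).
\end{equation}
The Dirichlet semigroup $P_t$ of $\frac12\Delta_\eps$ satisfies
$\|P_t\Delta_\eps\|_{\infty\to\infty}\le C/(t+\eps^2)$.

We also use the martingale central limit theorem \cite[Chapter VIII]{JS} in the following form.
Consider vector valued martingales, null at time zero, with jumps bounded by constants tending to
zero. If their predictable brackets at a given time converge in probability to a deterministic
matrix, then their values at that time converge in law to the centered Gaussian with that
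covariance. If this holds at all times, with a continuous limit, the convergence is functional.

\subsection*{\em The noise.}

Births and removal attempts occur at the rings of independent Poisson processes $B$ and $A$ of rate
$j/\eps$. Put $\alpha_t=\eps A_t-jt$ and $\beta_t=\eps B_t-jt$. At each inner site
\begin{equation}\label{Ueq}
dU=\tfrac12\Delta_\eps U\,dt+dM-\eps\one_{U(r,t-)>0}\,dA_t .
\end{equation}
Here $M(r)$ is $\eps$ times the compensated current through the bond $(r-\eps,r)$. The martingales
$M(r)$, $\alpha$, $\beta$ are mutually orthogonal and have jumps of size $\eps$. Their brackets are
\begin{equation}\label{brackets}
d\langle M(r)\rangle=\hat\rho(r,t)\,dt,\quad
\hat\rho(r,t):=\frac{U(r-\eps,t)-U(r+\eps,t)}{2\eps},\qquad
d\langle\alpha\rangle=d\langle\beta\rangle=j\eps\,dt .
\end{equation}

Give each particle its own walk, defined at all times after its birth. After its removal the
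particle goes on as a {\em ghost}, with no effect on the system. For a family of walks $X_i$ with
starting points $(r_i,s_i)$, let
\[
f_i(r,t)=\one\{t\ge s_i,\ X_i(t)\ge r\},\qquad
\bar f_i(r,t)=\one_{t\ge s_i}\,P_{r_i}[X(t-s_i)\ge r],
\]
and call $\eps\sum_i(f_i-\bar f_i)$ the field of the family. Fix $s\ge0$ and consider three
families:
\begin{enumerate}
\item[(I)] the particles alive at time $s$, followed from time $s$ on;
\item[(II)] the particles born after time $s$;
\item[(III)] the ghosts created after time $s$, followed from their removal on.
\end{enumerate}
The walks in (I) and (II) are followed also after removal. They are independent given the past up
to time $s$ and the clock $B$. The walks in (III) are independent given the clocks and the whole
history of the living particles. Indeed, replacing the future of each ghost by a fresh walk does not
change the joint law.

Let $S^s$ be the field of (I), plus the field of (II), minus the field of (III), and let
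\[
Z^s(r,t)=S^s(r,t)-(\alpha_t-\alpha_s),\qquad t\ge s.
\]
Then $U-S^s$ is the same signed sum of the functions $\eps\bar f_i$, and $\HH_\eps\bar f_i=0$ for
$t>s_i$. A birth does not change $U-S^s$ at inner sites, and a removal lowers it by $\eps$ where
$U(r,t-)>0$. Therefore, at inner sites,
\begin{equation}\label{key}
\begin{aligned}
&\HH_\eps(U-Z^s)=-j\ \text{ between the rings of }A;\\
&\text{at a ring, $U-Z^s$ jumps by $+\eps$ where $U=0$ before and after, and not elsewhere.}
\end{aligned}
\end{equation}
Also $S^s$ vanishes at $r=0$ and $r=1+\eps$, and \eqref{Ueq} gives
$dS^s=\frac12\Delta_\eps S^s\,dt+dM$.

\subsection*{\em Bounds on the noise.}

For a cell $\Gamma$ put $\nu(\Gamma)=\sum_iP[f_i\text{ is not constant on }\Gamma]$. The first lemma
is a chaining argument with brackets.

\begin{lemma}\label{chain}
Let the walks be independent and let $\Gamma_0$ be a cell of size $d$. Suppose that
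$\nu(\Gamma)\le n\lambda/d+m$ for every cell $\Gamma\subset\Gamma_0$, where $\lambda$ is the size of
$\Gamma$. Then for $1\le u\le n$
\[
P\Big[\osc_{\Gamma_0}\sum_i(f_i-\bar f_i)>C(\sqrt{nu}+m)\Big]\le Ce^{-u}.
\]
\end{lemma}

\pf We may assume that $m\ge\sqrt{nu}$. Let $k_*$ be the least $k\ge0$ with $n2^{-k}\le m$. Then
$u+k_*\le Cm$. At level $k$, divide $\Gamma_0$ into $8^k$ cells of size $2^{-k}d$ and mark a point
in each.

For $1\le k\le k_*$, consider the increment of the sum between the marks of a cell and of its
parent. It is a sum of independent, bounded, centered terms, with variance at most $4n2^{-k}$.
Moreover $u+k\le Cn2^{-k}$. By Bernstein's inequality the increment exceeds
$C\sqrt{n2^{-k}(u+k)}$ in modulus with probability at most $2e^{-u-3k}$. These thresholds add up to
$C\sqrt{nu}$, and the probabilities, summed over all cells, add up to $Ce^{-u}$.

On a cell $\Gamma$ of level $k_*$ the oscillation is at most $\nu(\Gamma)$ plus the number of $f_i$
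which are not constant on $\Gamma$. This number has mean $\nu(\Gamma)\le2m$. It exceeds $Cm$ with
probability at most $e^{-u-3k_*}$, and a union bound concludes. \qed

\begin{lemma}\label{visits}
Let $\eps\le d\le C$ and $m\ge1$, and let $\Gamma$ be a cell of size $\lambda\le d$.
\begin{enumerate}
\item[(a)] Suppose that the $s_i$ and the times in $\Gamma$ lie in an interval of length $2d^2$, and
that every interval $J$ contains at most $C|J|/\eps+m$ of the $s_i$. Then
$\nu(\Gamma)\le C(\lambda d/\eps+m)$.
\item[(b)] Suppose that all $s_i=0$ and that every interval $J$ contains at most $C|J|/\eps+m$ of
the $r_i$. Then $\nu(\Gamma)\le C(\lambda/\eps+m)$.
\item[(c)] Suppose that all $s_i=t_*-2d^2$ and that $\Gamma\subset Q(r_*,t_*,d)$. Then
$\nu(\Gamma)\le C\frac{\lambda+\eps}{d}\sum_ie^{-(r_*-r_i)_+/2d}$.
\end{enumerate}
\end{lemma}

\pf By enlarging the cell we may assume that $\lambda\ge\eps$. Write
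$\Gamma=[r,r+\lambda]\times[t,t+\lambda^2]$. If $s_i\le t$ and $f_i$ is not constant on $\Gamma$,
then $X_i$ visits $\Gamma$. After such a visit, with probability at least $1/2$, it is within
$C\lambda$ of $r$ at time $t+2\lambda^2$. So \eqref{kernel} gives
\[
P[f_i\text{ is not constant on }\Gamma]\le \frac{C\lambda}{\sqrt{\tau_i}}\,
e^{-|r-r_i|/\sqrt{\tau_i}},\qquad \tau_i=t+2\lambda^2-s_i .
\]
This proves (c), where $d^2\le\tau_i\le4d^2$. For $t<s_i\le t+\lambda^2$ we bound the probability
by one, and for larger $s_i$ it vanishes. In all cases it is at most
$C\lambda(\lambda^2+|t-s_i|)^{-1/2}$.

Now let $0\le g\le1$ be unimodal. If every interval $J$ contains at most $C|J|/\eps+m$ of the points
$p_i$, then integrating over the level sets of $g$ gives $\sum_i g(p_i)\le C\eps^{-1}\int g+m$.
Apply this in the time variable for (a) and in the space variable for (b). \qed

\begin{definition}[Sparse and regular boxes]\label{regular}
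Let $Q=Q(r_*,t_*,d)$ and $s=t_*-2d^2\ge0$. The box $Q$ is {\em $K$-sparse} if
\[
U(r,s)\le K\big(d+(r_*-r)_+\big)^2\quad\text{for all }r.
\]
It is {\em $(K,u)$-regular} if it is not $K$-sparse, or else both of the following hold:
\begin{itemize}
\item $\osc_QZ^s\le C_K\,hd\sqrt u$, with $C_K$ given by Proposition \ref{noise};
\item up to time $t_*$, no walk of the families (I) and (II) at time $s$ gets farther than
$2ud+(r_*-r_i)_+$ from its starting position $r_i$.
\end{itemize}
\end{definition}

\begin{proposition}\label{noise}
\begin{enumerate}
\item[(i)] For $1\le u\le\eps^{-1}$, outside an event of probability $Ce^{-u}$,
\[
\sup_{t\le T}(|\alpha_t|+|\beta_t|)+\osc_{[0,1+\eps]\times[0,T]}Z^0\le C(\kappa_\eps+h\sqrt u).
\]
\item[(ii)] Under the assumptions of Theorem \ref{T2}, $S^0/h$ is asymptotically equicontinuous in
probability on $[0,1+\eps]\times[0,T]$.
\item[(iii)] For every $K$ there is $C_K$ with the following property. If $d\le1$ and
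$1\le u\le d^2/\eps$, a given box of size $d$ fails to be $(K,u)$-regular with probability at most
$C_K\eps^{-1}d^2e^{-u}$.
\end{enumerate}
\end{proposition}

\pf We apply Lemma \ref{chain} to each family separately, under the conditioning which makes its
walks independent. The starting times in (II) and (III) are rings of $B$ and $A$. Take a time window
of length $2d^2$ and $1\le u\le d^2/\eps$. By the maximal form of Bernstein's inequality, outside an
event of probability $Ce^{-u}$, both $\alpha$ and $\beta$ oscillate by at most $Chd\sqrt u$ in the
window. Then Lemma \ref{visits}(a) applies with $m=Cd\sqrt u/h$.

(i) Take one cell of size $d=2+\sqrt T$. At time $0$ an interval $J$ contains at most
$(\|\rho_{\rm init}\|_\infty|J|+2\kappa_\eps)/\eps$ particles. Use Lemma \ref{visits}(a),(b) and
Lemma \ref{chain}, with $n=C/\eps$ and $m=C(\kappa_\eps/\eps+\sqrt u/h)$.

(ii) Now an interval $J$ initially contains at most $C|J|/\eps+o(1/h)$ particles. For $|J|\ge h$
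this holds because $Y_\eps(\cdot,0)$ is bounded, and for $|J|<h$ because $Y_0$ is continuous. The
same bound holds w.h.p.\ for the rings, since w.h.p.\ every time interval of length $\eps^{3/4}$
contains at most $C\eps^{-1/4}$ of them. Cover the domain by $C\lambda^{-3}$ cells of size
$\lambda$. On each, use Lemma \ref{chain} with $n=C\lambda/\eps$, $m=o(1/h)$ and
$u=4\log\lambda^{-1}$. Outside an event of probability $C\lambda+o(1)$, the oscillation of $S^0/h$
on every cell is at most $C\sqrt{\lambda\log\lambda^{-1}}+o(1)$.

(iii) If the box is sparse, then for the family (I)
\[
\sum_ie^{-(r_*-r_i)_+/2d}=\eps^{-1}\int_0^\infty e^{-v}\,U(r_*-2dv,s)\,dv\le CKd^2/\eps .
\]
Use Lemma \ref{visits}(a),(c) and Lemma \ref{chain} on the two cells which form $Q$, with $n$ of
order $d^2/\eps$ and $m=C\sqrt{nu}$. This bounds the oscillation. By \eqref{kernel}, the $i$-th walk
violates the displacement bound with probability at most $Ce^{-u-(r_*-r_i)_+/2d}$. Sum over (I) and
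over the at most $Cd^2/\eps$ walks of (II). \qed

\section{Comparison inequalities}\label{scomp}

\begin{lemma}\label{comp}
Let $Q$ be a lattice rectangle with time interval $[t_1,t_2]$, and let $s\le t_1$ and
$\eta,\theta\ge0$. Let $W$ be a function on $Q$, absolutely continuous in time at the non extreme
sites. Put $\omega=\osc_QZ^s+\theta(t_2-t_1)$.
\begin{enumerate}
\item[(a)] If $W\ge-\eta$ and $\HH_\eps W\ge-j-\theta$ in $Q$, and $U\le W+\eta$ on $\partial_pQ$,
then $U\le W+\eta+\omega$ in $Q$.
\item[(b)] If $\HH_\eps W\le-j+\theta$ wherever $W>\eta$, and $U\ge W-\eta$ on $\partial_pQ$, then
$U\ge W-\eta-\omega$ in $Q$.
\end{enumerate}
\end{lemma}

\pf In the two cases set, respectively,
\[
\Phi=U-W-\eta-(Z^s-\inf_QZ^s)-\theta(t-t_1),\qquad
\Phi=W-U-\eta-(\sup_QZ^s-Z^s)-\theta(t-t_1).
\]
Then $\Phi\le0$ on $\partial_pQ$. By \eqref{key}, between rings we have $\HH_\eps\Phi\le0$ wherever
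$\Phi>0$. In case (b) this uses that $\Phi>0$ implies $W>\eta$. So $\sum_r(\Phi_+)^2$ does not
increase between rings.

In case (a), $\Phi$ jumps only where $U=0$, and there $\Phi\le-W-\eta\le0$ after the jump. In case
(b) the jumps are downwards. Hence $\sum_r(\Phi_+)^2$ remains zero. \qed

\medskip
The barriers below are built from the paraboloid with vertex $z=(r,t)$,
\begin{equation}\label{parab}
q_z(r',t')=\tfrac12\big((r'-r)^2+t-t'\big),\qquad t'\le t .
\end{equation}
It satisfies $q_z\ge0$, $q_z(z)=0$ and $\HH q_z=\HH_\eps q_z=-1$.

\section{Hydrodynamic limit}\label{shydro}

To construct $V$, replace $\one_{V>0}$ in \eqref{obst} by $\min(kV_+,1)$. The solutions are non
negative and have uniformly bounded sources. So they are equicontinuous and bounded in
$W^{2,1}_{p,\rm loc}$. A limit point as $k\to\infty$ satisfies $\HH V=-j$ on $\{V>0\}$, and
$\HH V=0$ almost everywhere on $\{V=0\}$ because $V\in W^{2,1}_{p,\rm loc}$. By Duhamel's formula
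any solution has $|V_r|\le C$.

The proof of Theorem \ref{T1} applies to any solution, and there are initial configurations with
$\kappa_\eps\to0$. Hence the solution is unique, and it is non increasing in $r$ because $U$ is.

\begin{lemma}\label{lattice}
There are lattice functions $V^\eps$ and $0\le\chi^\eps\le1$ such that, for $t\le T$,
\[
\HH_\eps V^\eps=-j\chi^\eps,\qquad |V^\eps-V|\le C\eps L,\qquad
\chi^\eps=1\ \text{ wherever }V^\eps>C\eps L .
\]
\end{lemma}

\pf For a site $r$ put $r'=r/(1+\eps)$ and $V^1(r,t)=V(r',t)$. At an inner site, let $V^2$ and
$\chi^\eps$ be the averages of $V$ and $\one_{V>0}$ against the triangular probability kernel with
center $r'$ and half-width $\eps/(1+\eps)$. At the two end sites let $V^2=V^1$. The same average of
$V_{rr}$ equals $(1+\eps)^2\Delta_\eps V^1$. Hence
\[
\HH_\eps V^2=-j\chi^\eps+\tfrac12\Delta_\eps g,\qquad g=(1+\eps)^2V^1-V^2=O(\eps).
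\]
Subtracting an affine function, we may assume that $g$ vanishes at the end sites. Set
$V^\eps=V^2-\frac12\int_0^tP_{t-s}\Delta_\eps g(\cdot,s)\,ds$. The integral is at most
$C\eps\int_0^T(s+\eps^2)^{-1}ds\le C\eps L$. The last claim follows from $|V_r|\le C$. \qed

\begin{corollary}\label{cor}
Let $Q$ be a lattice rectangle. Suppose that $G\ge0$ solves $\HH_\eps G=0$ in $Q$ and that
$|U-V^\eps|\le G$ on $\partial_pQ$. Then
\[
|U-V^\eps|\le G+\osc_QZ^0+C\eps L\quad\text{in }Q.
\]
\end{corollary}

\pf Apply Lemma \ref{comp} with $W=V^\eps\pm G$, $\eta=C\eps L$ and $\theta=0$. \qed

\medskip\noindent
{\bf Proof of Theorem \ref{T1}.} The number of particles is the walk $B-A$ reflected at zero. So
$|U(0,t)-U(0,0)|\le2\sup_{s\le T}|\beta_s-\alpha_s|$. Also $U(1+\eps,t)=0$. Apply Corollary
\ref{cor} on the whole lattice, with the constant
\[
G=\kappa_\eps+C\eps L+2\sup_{s\le T}|\beta_s-\alpha_s|,
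\]
and use Proposition \ref{noise}(i). Passing from sites to all $r$ costs $C\eps$, and
$\eps L\le h$. \qed

\section{Regularity properties of the free boundary}\label{sreg}

Much more is known about parabolic free boundaries \cite{CPS}. The monotonicity of $V$ allows a
short proof of what we need, by the method of \cite{Caf}. From now on $y=R_t-r$ denotes the distance
to the free boundary.

\begin{proposition}\label{reg}
Let $t_0\in\mathcal T$. In a neighborhood of $(R_{t_0},t_0)$ we have $|R_t-R_{t'}|\le C|t-t'|$ and
\begin{gather}
\rho=2jy_++O(y_+^2),\qquad V=jy_+^2+O(y_+^3),\label{expand}\\
\HH_\eps V\ge-j-C\eps,\qquad |\HH_\eps V+j|\le C\eps\ \text{ where }y\ge\eps .\label{consist}
\end{gather}
In \eqref{consist}, $r$ need not be a site.
\end{proposition}

\pf Let $\Omega=\{t>0,\ 0<r<R_t\}$. The function $\rho$ is continuous in $(0,1)\times(0,\infty)$,
vanishes there outside $\Omega$, and solves $\HH\rho=0$ in $\Omega$. If it vanished at a point of
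$\Omega$, the strong maximum principle would make $V(\cdot,t)$ constant on $[0,R_t]$. This is
impossible, so $\rho>0$ in $\Omega$.

For small $s\neq0$ let $v_s=(V-V(\cdot,\cdot+s))/|s|$. By \eqref{obst}, $v_s\,\HH v_s\le0$, so
$|v_s|$ is a subsolution of the heat equation. It is locally bounded in $L^2$, uniformly in $s$,
hence locally bounded, uniformly in $s$. In particular $V$ is locally Lipschitz. Moreover
$\HH v_s\le0$ in $\Omega$, and $v_s\le0$ outside $\Omega$.

Let $z=(r,t)\in\Omega$ vary in a compact subset of $(0,1)\times(0,\infty)$. Fix a small $\lambda$,
and consider on $Q=Q(r,t,\lambda)$ the function
\[
\Psi=K\rho-\theta v_s-V+jq_z .
\]
Then $\HH\Psi\ge0$ in $\Omega\cap Q$, and $\Psi\ge0$ outside $\Omega$. On the parabolic boundary of
$Q$ we have $q_z\ge\lambda^2/2$. Choose $\theta>0$ with $\theta|v_s|\le j\lambda^2/4$. Then
$\Psi\ge0$ at the boundary points where $V\le j\lambda^2/4$. At the other boundary points $\rho$ is
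bounded below by compactness, so $\Psi\ge0$ if $K$ is large. Both constants are uniform in $z$ and
$s$. The maximum principle gives $\Psi(z)\ge0$. Letting $s\to0$ from both sides we get
\begin{equation}\label{cone}
|V_t|\le C\rho
\end{equation}
almost everywhere on the compact set. So $V$ is locally non increasing along the directions
$(C,1)$ and $(C,-1)$. It follows that $R$ is Lipschitz near $t_0$.

In $\Omega$ the function $V_{rr}=2j+2V_t$ is locally bounded up to the free boundary, so
$\rho\le Cy$. Then \eqref{cone} gives $|V_t|\le Cy$, and \eqref{expand} follows by integration.
Since $R$ is Lipschitz, the box $Q(r,t,y/2)$ lies in $\Omega$ when $y>0$ is small. The interior
gradient estimate for $V_t$ in this box gives $|V_{tr}|\le C$. Thus $V_t$, extended by zero, is
Lipschitz in $r$. Finally, $\frac12\Delta_\eps V$ is the average of $V_t+j\one_{y>0}$ against the
triangular kernel of half-width $\eps$. This proves \eqref{consist}. \qed

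\section{Fluctuations of the interface}\label{sclt}

{\bf Proof of Theorem \ref{T2}.} We work on a time interval slightly longer than $[0,T]$.

\medskip\noindent
$\bullet$ {\em Convergence of the noise.} The functions $\phi_k(r)=\sin(\pi kr/(1+\eps))$ are
Dirichlet eigenfunctions of $\frac12\Delta_\eps$, with eigenvalues $-\lambda_k^\eps\to-\pi^2k^2/2$.
So
\[
d(S^0,\phi_k)_\eps=-\lambda_k^\eps(S^0,\phi_k)_\eps\,dt+d(M,\phi_k)_\eps .
\]
By \eqref{brackets}, the bracket of $(M,\phi_k)_\eps/h$ and $(M,\phi_l)_\eps/h$ is
$\int_0^t(\phi_k\phi_l,\hat\rho)_\eps\,ds$. By summation by parts and Theorem \ref{T1}, it converges
in probability to $\int_0^t\int_0^1\sin(\pi kr)\sin(\pi lr)\rho\,dr\,ds$. The martingale central
limit theorem and Proposition \ref{noise}(ii) now show that $(S^0,\alpha,\beta)/h$ converges in law,
for the uniform norm, to $(\mathsf S,\sqrt j\,\mathsf B^-,\sqrt j\,\mathsf B^+)$.

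We realize all the processes on one space so that this convergence is almost sure, and we fix a
realization. Then $Z^0/h\to\mathsf Z$ uniformly. For small $\eps$ the system is never empty, so
$U(0,t)-U(0,0)=\beta_t-\alpha_t$. Thus $Y_\eps(0,\cdot)$ converges uniformly to the boundary value
in \eqref{Yeq}. By Corollary \ref{cor}, $Y_\eps$ is bounded uniformly in $\eps$. Since
$\eps L=o(h)$, we may replace $V$ by $V^\eps$ in the definition of $Y_\eps$.

\medskip\noindent
$\bullet$ {\em Points where $V>0$.} Near such a point $U>0$ and $\chi^\eps=1$ for small $\eps$. So
$\HH_\eps(Y_\eps-Z^0/h)=0$ there. At an interior point, \eqref{interior} gives asymptotic
equicontinuity of $Y_\eps$, and every limit satisfies the equation in \eqref{Yeq}. Now take a point
with $t=0$ or $r=0$. The value of $Y_\eps-Z^0/h$ at a nearby point is the mean of its boundary values
along a walk run backwards in time. This walk exits close to the given point with probability close
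to one. The boundary values converge uniformly to a continuous function, so asymptotic
equicontinuity holds here too.

\medskip\noindent
$\bullet$ {\em Interior points of $\{V=0\}$.} Let $z=(r,t)$ vary in a compact subset of this
interior, and fix a small $\lambda$. On $Q=Q(r,t,\lambda)$ we have $U\le Ch$, so $U\le jq_z$ on
$\partial_pQ$ for small $\eps$. Lemma \ref{comp}(a) with $W=jq_z$ gives $U(z)\le\osc_QZ^0$. Letting
$\eps\to0$ and then $\lambda\to0$, we see that $Y_\eps\to0$ uniformly on the compact set.

\medskip\noindent
$\bullet$ {\em The other points $z_0=(r_0,t_0)$ where $V=0$.} We claim that $Y_\eps(z)\to0$ as
$\eps\to0$ and $z\to z_0$. Suppose first that $t_0>0$. By Proposition \ref{reg}, either $r_0=1$ or
$r_0=R_{t_0}<1$. Consider the rectangle
\[
Q=[r_0-\lambda,b]\times[t_0-\lambda^2,t_0+\lambda^2],
\]
with $b=1+\eps$ in the first case and $b=r_0+C\lambda^2$ in the second. In the second case we take
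$C$ so large that the side $r=b$ lies in the interior of $\{V=0\}$. In both cases $Y_\eps\to0$
uniformly on this side. From points close enough to $z_0$, the backward walk leaves $Q$ through this
side with probability $1-O(\lambda)$. Apply Corollary \ref{cor}, taking for $G$ the solution with
boundary values $|U-V^\eps|$. We get
\[
\limsup_{\eps\to0,\ z\to z_0}|Y_\eps(z)|\le C\lambda+\osc_Q\mathsf Z ,
\]
and the right side vanishes as $\lambda\to0$. If $t_0=0$, use a small rectangle around $z_0$ with
base on $t=0$. The walk now exits near $z_0$, through the base or the site $1+\eps$, and
$Y_0(r_0)=0$. The claim follows in the same way.

\medskip
Thus $Y_\eps$ is bounded and asymptotically equicontinuous at every point, and each uniform limit
point solves \eqref{Yeq}. That problem has at most one continuous solution, so $Y_\eps$ converges.
\qed

\section{Localization of the edge}\label{sloc}

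In the last two sections we assume that $\kappa_\eps=O(h)$, and we fix $t_0\in\mathcal T$. Choose
$d_0>0$ so small that Proposition \ref{reg} holds in
\[
\OO=\{|r-R_{t_0}|\le10d_0,\ |t-t_0|\le10d_0^2\}\subset(0,1)\times(0,\infty),
\]
that $4d_0\le 1$, and that in $\OO$
\begin{equation}\label{small}
|R_t-R_{t'}|\le\frac{|t-t'|}{20d_0},\qquad jy_+\le\rho\le3jy_+,\qquad
\tfrac12jy_+^2\le V\le\tfrac32jy_+^2 .
\end{equation}
Inequalities between $U$ and other functions are meant at sites. We write
$V_\delta(r,t)=V(r-\delta,t)$. The first lemma converts an error in height into a shift.

\begin{lemma}\label{step}
Let $Q=Q(r_*,t_*,d)\subset\OO$, with $h\le d\le d_0$ and $|r_*-R_{t_*}-\delta|\le d/2$. Let
$s\le t_*-d^2$ and $0\le\eta\le jd^2/100$, and put
\[
b=\frac{100\,\eta}{jd},\qquad \omega=\osc_QZ^s+C\eps d^2 .
\]
If $U\le V_\delta+\eta$ in $Q$, then $U\le V_{\delta+b}+\omega$ in $Q(r_*,t_*,d/2)$.
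If $U\ge V_\delta-\eta$ in $Q$, then $U\ge V_{\delta-b}-\omega$ in $Q(r_*,t_*,d/2)$.
\end{lemma}

\pf Let $\mu=10\eta/(jd^2)\le1/10$, so that $b=10\mu d\le d$. In $Q$ we have
$|R_t+\delta-r|\le2d$. By \eqref{small}, $\rho\ge V/(5d)$ for $y\le3d$. Hence in $Q$
\begin{equation}\label{shift}
(1-\mu)V_{\delta+b}\ge(1-\mu)e^{2\mu}V_\delta\ge V_\delta,\qquad
(1+\mu)V_{\delta-b}\le(1+\mu)e^{-2\mu}V_\delta\le V_\delta .
\end{equation}
Fix a lattice point $z=(r,t)$ of $Q(r_*,t_*,d/2)$. Then $Q'=Q(r,t,d/2)\subset Q$. On $\partial_pQ'$
we have $q_z\ge d^2/10$, that is, $\mu jq_z\ge\eta$.

For the upper bound take
\[
W=(1-\mu)V_{\delta+b}+\mu jq_z\ge0 .
\]
By \eqref{shift}, $W\ge V_\delta+\eta\ge U$ on $\partial_pQ'$. By \eqref{consist},
$\HH_\eps W\ge-j-C\eps$. Lemma \ref{comp}(a) gives $U(z)\le W(z)+\omega\le V_{\delta+b}(z)+\omega$.

For the lower bound take
\[
W=(1+\mu)V_{\delta-b}-\mu jq_z .
\]
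Then $W\le V_\delta-\eta\le U$ on $\partial_pQ'$. Where $W>2j\eps^2$, the point is at distance at
least $\eps$ from the zero set of $V_{\delta-b}$. There \eqref{consist} gives
$\HH_\eps W\le-(1+\mu)j+\mu j+C\eps=-j+C\eps$. Apply Lemma \ref{comp}(b), and note that
$\eps^2\le\eps d^2$ and $W(z)\ge V_{\delta-b}(z)$. \qed

\begin{lemma}[Iteration]\label{descent}
For every $K_0$ there are $K$ and $C_1$ with the following property. Let $|t_*-t_0|\le4d_0^2$,
$|\delta|\le d_0$, $D\le d_0$, $u\ge1$ and $\sigma\ge C_1h\sqrt u$. Put
\[
r_*=R_{t_*}+\delta,\qquad d_k=2^{-k}D,\qquad Q_k=Q(r_*,t_*,d_k),\qquad
\delta_k^\pm=\delta\pm100k\sigma/j .
\]
Let $k_*$ satisfy $d_{k_*}\ge C_1(k_*+1)\sigma$. Suppose that $Q_0,\dots,Q_{k_*}$ are
$(K,u)$-regular, that $|U-V_\delta|\le\sigma D$ in $Q_0$, and that
\begin{equation}\label{outer}
U(r,t)\le K_0\big(D+(r_*-r)_+\big)^2\quad\text{for all $r$ and all }t\in[t_*-2D^2,t_*].
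\end{equation}
Then for all $k\le k_*$ the box $Q_k$ is $K$-sparse, and
\begin{equation}\label{trap}
V_{\delta_k^-}-\sigma d_k\le U\le V_{\delta_k^+}+\sigma d_k\quad\text{in }Q_k .
\end{equation}
\end{lemma}

\pf Take $K=4\max(K_0,7j)$, and then $C_1$ large. For $k\le k_*$ we have
$|\delta_k^\pm-\delta|\le d_k/2$ and $\sigma d_k\le jd_k^2/100$. Both claims hold for $k=0$. Suppose
that they hold up to $k-1$.

The box $Q_{k-1}$ is sparse and regular. So in Lemma \ref{step}, applied to it with
$\eta=\sigma d_{k-1}$, we have $\omega\le C_Khd_{k-1}\sqrt u+C\eps d_{k-1}^2\le\sigma d_k$. This
gives \eqref{trap} in $Q_k$.

The time $s=t_*-2d_k^2$ belongs to the time interval of every $Q_i$ with $i\le k-1$. By
\eqref{trap}, \eqref{small} and the monotonicity of $U$, we have $U(r,s)\le7jd_i^2$ for
$r\ge r_*-d_i$. If $(r_*-r)_+\le D$, choose the largest $i\le k-1$ with $d_i\ge(r_*-r)_+$. Then
$d_i\le2(d_k+(r_*-r)_+)$. If $(r_*-r)_+>D$, use \eqref{outer}. In both cases
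$U(r,s)\le K(d_k+(r_*-r)_+)^2$, so $Q_k$ is sparse. \qed

\medskip
We use the iteration twice. The first use gives a bound along the whole free boundary, at the cost
of a power of $L$. Put
\[
E=U-V,\qquad a=hL^2,\qquad D=hL^4,\qquad\text{so that }a^2=hD .
\]

\begin{proposition}\label{apriori}
W.h.p., for all $|t-t_0|\le3d_0^2$ and all sites $r$,
\begin{equation}\label{apr}
|E|\le\min\{h\ell,\ a(y_++a)\},\qquad U>0\ \text{ where }y\ge a .
\end{equation}
\end{proposition}

\pf Theorem \ref{T1} gives $|E|\le h\ell$ w.h.p. We apply Lemma \ref{descent} with top scale $d_0$,
$\delta=0$, $u=3L$ and $\sigma=C_1h\sqrt u$, at every $t_*\in\eps\mathbb Z$ with
$|t_*-t_0|\le4d_0^2$. We stop at the scale $d_{k_*}\in[a,2a)$. This is allowed because $k_*\le L$
and $L\sigma=o(a)$. Condition \eqref{outer} holds because $U\le m_0+1$. There are at most
$CL/\eps$ boxes, so by Proposition \ref{noise}(iii) they are all regular w.h.p.

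By \eqref{trap} and \eqref{small}, $|E|\le ChL^{3/2}d_k$ in $Q_k$. A point with $|t-t_0|\le3d_0^2$
and $|y|\le d_0/2$ lies in one of these boxes with $d_k\le C(|y|+a)$. Hence
\[
|E|\le ChL^{3/2}(y_++a).
\]
For $y<0$ this follows from the case $0\le y\le\eps$ by the monotonicity of $U$, and for $y>d_0/2$
it follows from $|E|\le h\ell$. Since $hL^{3/2}=o(a)$, we get the first claim. The second follows
from $V\ge jy^2/2$ in $\OO$ and the monotonicity of $U$. \qed

\medskip
In particular, on the event \eqref{apr},
\begin{equation}\label{growth}
U\le C(y_++a)^2 .
\end{equation}
From now on $t$ is a deterministic time with $|t-t_0|\le d_0^2$, which may depend on $\eps$. The
running time is called $s$, and $y=R_s-r$. The next step shows that on the scale $D$ the error $E$
is essentially a shift.

\begin{proposition}\label{flat}
W.h.p.\ there is a random $\delta\in h\mathbb Z$, with $|\delta|\le Ca$, such that
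\begin{equation}\label{lin}
|E-2j\delta y_+|\le ChD\sqrt\ell\qquad\text{for }r\ge R_t-\tfrac32D,\quad s\in[t-D^2,t].
\end{equation}
\end{proposition}

\pf We work on the event \eqref{apr}. Fix a site $r_0\in[R_t-3a,R_t-2a]$. Put $x=r_0-r$ and
\[
Q_d^+=\{0\le x\le d\}\times[t-d^2,t],\qquad
e(d)=\min_{c\in\mathbb R}\ \sup_{Q^+_d}|E-cx| .
\]
We use the scales $d=2D\theta^{-k}$, $0\le k\le k_0:=\lceil3\ell\rceil$, where $\theta\le1/2$ is a
constant chosen below. They are at most $h$ times a power of $L$. So $R_s$ varies by less than $a$
in $Q_d^+$, and $x+a\le y\le x+4a$ there.

By \eqref{growth} the boxes $Q(r_0,t,d)$ are $K$-sparse for a constant $K$. By Proposition
\ref{noise}(iii), with $u$ a large multiple of $\ell$, they are all regular w.h.p. Thus
$Z=Z^{t-2d^2}$ oscillates by at most $Chd\sqrt\ell$ in $Q_d^+$. Since $U>0$ in $Q^+_d$, \eqref{key}
and \eqref{consist} show that $E-Z$ has no jumps there and that $\HH_\eps(E-Z)=O(\eps)$.

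Let $c$ attain the minimum in $e(d)$. Let $G$ solve $\HH_\eps G=0$ in $Q_d^+$, with $G=0$ on $x=0$
and $G=E-cx$ on the rest of the parabolic boundary. On $x=0$ we have $|E|\le Ca^2\le Chd$. By the
maximum principle,
\[
|G|\le e(d),\qquad |E-cx-G|\le Chd\sqrt\ell\quad\text{in }Q_d^+ .
\]
Extend $G$ as an odd function of $x$ and apply \eqref{interior}. This gives $c'$ such that
$|G-c'x|\le C_2\theta^2e(d)$ in $Q^+_{\theta d}$, where $C_2$ is an absolute constant. Choose
$\theta$ with $C_2\theta\le1/2$. Then
\[
\frac{e(\theta d)}{\theta d}\le\frac12\,\frac{e(d)}d+Ch\sqrt\ell .
\]
At the largest scale $e(d)/d\le Ca$, by \eqref{apr}. Since $2^{-k_0}a\le h$, we get
$e(2D)\le ChD\sqrt\ell$.

Let $c$ attain the minimum in $e(2D)$. Evaluating at $x$ close to $2D$ and using \eqref{apr} gives
$|c|\le Ca$. Let $\delta$ be a point of $h\mathbb Z$ nearest to $c/(2j)$. For $x\ge0$ we obtain
\eqref{lin}, because $|x-y|\le4a$ and $a^2=hD$. For $x<0$ both $E$ and $\delta y_+$ are $O(a^2)$.
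\qed

\medskip
The second use of the iteration involves only $O(\ell)$ scales, and it reaches the rightmost
particle.

\begin{proposition}\label{edge}
With $\delta$ as in Proposition \ref{flat}, w.h.p.\ $|R^\eps_t-R_t-\delta|\le Ch\ell^3$.
\end{proposition}

\pf Put $r_*=R_t+\delta$. By \eqref{expand}, $V_\delta-V=2j\delta y_++O(a^2+aD^2)$ in $Q(r_*,t,D)$.
So \eqref{lin} gives $|U-V_\delta|\le ChD\sqrt\ell$ in this box. Condition \eqref{outer} follows
from \eqref{growth}.

We apply Lemma \ref{descent} with $u$ a large multiple of $\ell$ and $\sigma$ a large multiple of
$h\sqrt u$. We stop at the deterministic scale $d=d_{k_*}\in[h\ell^2,2h\ell^2)$. This is allowed
because $k_*\le C\ell$ and $\ell\sigma=o(d)$. Although $\delta$ is random, it takes at most $CL^2$
values. So we may ask for regularity of the boxes for all these values at once. There are at most
$CL^2\ell$ such boxes, each with $d_k^2/\eps\le L^8$. By Proposition \ref{noise}(iii) they are all
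regular w.h.p.

At the leftmost site of $Q_{k_*}$, at time $t$, we have
$V_{\delta^-_{k_*}}\ge\frac j2(d/2-\eps)^2>\sigma d$. By \eqref{trap}, $U>0$ there. Hence
$R^\eps_t\ge r_*-d$.

For the upper bound let $s=t-2d^2$ and $b=r_*+d$. Call {\em outliers} the particles which at time
$s$ are strictly to the right of $b$. At that time $V_{\delta^+_{k_*-1}}$ vanishes to the right of
$b$. So \eqref{trap} in $Q_{k_*-1}$ shows that there are at most $2\sigma d/\eps$ outliers. The box
$Q_{k_*}$ is sparse and regular. Hence during $[s,t]$ each outlier stays within $2ud$ of its
position at time $s$, and no other particle goes beyond $b+2ud$.

Suppose that at time $t$ there is a living particle beyond $b+6ud$. It is an outlier, and it stayed
beyond $b+2ud$ during the whole of $[s,t]$. Every ring of $A$ in this interval removed a particle at
least as far to the right, hence an outlier. So there were at most $2\sigma d/\eps=o(d^2/\eps)$
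rings. But their number is Poisson with mean $2jd^2/\eps\to\infty$, so this has vanishing
probability. Therefore w.h.p.\ $R^\eps_t\le b+6ud\le r_*+Ch\ell^3$. \qed

\section{Fluctuations of the edge}\label{sedge}

It remains to find the law of $\delta$. Let $w=D/\ell$ and $s_0=t_0-2d_0^2$. For $s\in[s_0,t]$ put
\[
\tau=t-s+w^2,\qquad x=R_s-a-r,\qquad
\phi_s(r)=\vartheta(r)\,\frac{x_+}{\tau^{3/2}}\,e^{-x^2/2\tau}.
\]
Here $\vartheta$ is a fixed smooth cutoff, equal to $1$ for $r\ge R_{t_0}-4d_0$ and to $0$ for
$r\le R_{t_0}-5d_0$. Note that $a\le w\le\sqrt\tau\le1$. The function $\phi$ is deterministic. We
define
\[
\MM_t=\int_{s_0}^t(\phi_s,dM_s)_\eps-\int_{s_0}^t(\phi_s,1)_\eps\,d\alpha_s .
\]
For fixed $t$, this is the final value of a martingale in the upper limit of integration. Its jumps
are at most $C(\eps^2/w^2+\eps/w)\le h$.

\begin{proposition}\label{mart}
W.h.p.\ $\big|j\sqrt{2\pi}\,\delta-\MM_t\big|\le Ch\ell^2$.
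\end{proposition}

\pf We work on the event where \eqref{apr} and \eqref{lin} hold. On the support of $\phi$ we have
$y\ge a$, so $U>0$. There \eqref{Ueq} and \eqref{consist} give
$dE=\frac12\Delta_\eps E\,ds+dM-d\alpha+O(\eps)\,ds$. The function $\phi$ is Lipschitz in $s$, and
$(\phi_s,1)_\eps\le C\tau^{-1/2}$. Summing by parts,
\begin{equation}\label{dual}
(E_t,\phi_t)_\eps=(E_{s_0},\phi_{s_0})_\eps
+\int_{s_0}^t\big(E_s,(\partial_s+\tfrac12\Delta_\eps)\phi_s\big)_\eps\,ds+\MM_t+O(\eps),
\end{equation}
where $E_s=E(\cdot,s)$. The first term on the right is $O(h\ell)$, since $t-s_0\ge d_0^2$.

The function $x\tau^{-3/2}e^{-x^2/2\tau}$ solves the heat equation in $(x,\tau)$. Its $k$-th
derivative in $x$ is at most $C\tau^{-1-k/2}e^{-x^2/3\tau}$. So for $x\ge\eps$ the only
contributions to $(\partial_s+\frac12\Delta_\eps)\phi$ come from the bounded velocity of $R$, from
the cutoff, and from a lattice error of order $\eps\tau^{-5/2}\le\tau^{-3/2}$. Thus
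\[
\big|(\partial_s+\tfrac12\Delta_\eps)\phi\big|\le
\begin{cases}
C\tau^{-3/2}e^{-x^2/4\tau},& x\ge\eps,\\
C\eps^{-1}\tau^{-3/2},& |x|<\eps,
\end{cases}
\]
and the left side vanishes for $x\le-\eps$. At most two sites have $|x|<\eps$, and at these
$|E|\le Ca^2$. By \eqref{apr}, the integral in \eqref{dual} is at most
\[
C\int_{w^2}^1\Big(\min\Big\{\frac{h\ell}\tau,\frac a{\sqrt\tau}\Big\}
+\frac{a^2}{\tau^{3/2}}\Big)d\tau
\le C\Big(h\ell^2+\frac a{L^2}+\frac{a^2}w\Big)\le Ch\ell^2 .
\]
Here we split the integral of the minimum at $\tau=L^{-4}$.

On the left of \eqref{dual} we have $\tau=w^2$. For $0\le x\le D$, \eqref{lin} gives
$E=2j\delta x+O(hD\sqrt\ell)$. This error contributes $O(hD\sqrt\ell/w)=O(h\ell^{3/2})$. For
$x>D=w\ell$ we have $|E|+|\delta|x\le Cax$, and this region contributes $O(ae^{-\ell^2/4})=O(h)$.
Finally,
\[
\int_0^\infty\frac{x^2}{w^3}\,e^{-x^2/2w^2}dx=\sqrt{\frac\pi2},
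\]
and replacing the integral by the lattice sum costs $O(\eps/w)$. Hence
$(E_t,\phi_t)_\eps=j\sqrt{2\pi}\,\delta+O(h\ell^{3/2})$. \qed

\begin{lemma}\label{cov}
Let $t\le t'$ be within $d_0^2$ of $t_0$. On the event \eqref{apr}, the final value of the
predictable bracket of the martingales which define $\MM_t$ and $\MM_{t'}$ is
\[
2j\eps\log\frac1{t'-t+w^2}+O(\eps).
\]
\end{lemma}

\pf Let $\phi'$ and $\tau'=\tau+t'-t$ correspond to $t'$. By \eqref{brackets} the bracket equals
\[
\eps\int_{s_0}^t\Big[(\phi_s\phi'_s,\hat\rho)_\eps
+j\,(\phi_s,1)_\eps(\phi'_s,1)_\eps\Big]ds .
\]
We have $(\phi_s,1)_\eps=\tau^{-1/2}+O(1)$, and similarly for $\phi'$. So the second term in the
integrand is $j(\tau\tau')^{-1/2}+O(\tau^{-1/2})$.

For the first term, note that $|\phi\phi'|\le C\tau^{-2}e^{-x^2/4\tau}$ and
$|\nabla_\eps(\phi\phi')|\le C\tau^{-5/2}e^{-x^2/4\tau}$. By summation by parts and \eqref{apr},
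replacing $U$ by $V$ in $\hat\rho$ costs $O(a\tau^{-3/2})$. By \eqref{expand}, the resulting
difference quotient is $2jx+O(a+x^2)$ on the support of $\phi$. So, up to an error
$O(a\tau^{-3/2}+\tau^{-1/2})$, the first term is
\[
\int_0^\infty\frac{2jx^3}{(\tau\tau')^{3/2}}
\exp\Big(-\frac{x^2}{2\tau}-\frac{x^2}{2\tau'}\Big)dx
=\frac{4j\sqrt{\tau\tau'}}{(\tau+\tau')^2}.
\]
The errors have time integral $O(a/w+1)=O(1)$.

Each of the two main terms is at most $j(\tau(t'-t))^{-1/2}$, so the range $\tau\le t'-t$
contributes $O(1)$. For $\tau\ge t'-t$ each of them equals $j/\tau+O((t'-t)/\tau^2)$. The upper
limit of $\tau$ lies between $d_0^2$ and $1$. Integrating from $\tau=w^2$ gives the claim. \qed

\medskip\noindent
{\bf Proof of Theorem \ref{T3}.} By Propositions \ref{edge} and \ref{mart}, w.h.p.
\[
R^\eps_t-R_t=\frac{\MM_t}{j\sqrt{2\pi}}+O(h\ell^3).
\]
Since $\ell^3=o(\sqrt L)$, the difference $\mathcal R^\eps_t-\MM_t/\sqrt{2j\eps L}$ tends to zero in
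probability. Apply this to each $t_i^\eps$, taking its limit as $t_0$. We use the same $d_0$ for
equal limits, and we choose $d_0$ so small that different limits have disjoint time windows.

If $t_i^\eps$ and $t_k^\eps$ have different limits, the two martingales have zero bracket, and
$\gamma_{ik}=0$. If they have the same limit, we use Lemma \ref{cov} and $\log(w^2/\eps)=O(\ell)$.
These show that the bracket, divided by $2j\eps L$, converges in probability to $\gamma_{ik}$. The
jumps, divided by $\sqrt{\eps L}$, tend uniformly to zero. The martingale central limit theorem
completes the proof. \qed

\end{document}
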